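# Expressing an observer in preferred coordinates without contractibility: the exact range of dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer for a system with state in $\mathbb R^n$ is often designed in $\mathbb R^m$ through an injective immersion $\tau^*$. Bernard, Andrieu and Praly showed that it can be run in the system's own coordinates once $\tau^*$ is extended into a diffeomorphism onto $\mathbb R^m$. They built this extension under a contractibility assumption.

We remove that assumption. Suppose the cohomology of the compact set of interest vanishes above degree $d$, with $1\le d\le n-1$. For $m\ge\max\{n+2,2d+2\}$, the extension exists if and only if the Jacobian of $\tau^*$ extends with full rank to $\mathbb R^n$. For $m\ge n+d+1$, it always exists. Both ranges are exact for every $n$ and $d$. For $m=2n-1\ge5$, linking numbers are the only obstruction.

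We deduce sharp worst-case counts for the zero components which must be added to $\tau^*$ when $m$ is too small.

## 1. Introduction

### 1.1. Context

High gain and nonlinear Luenberger observers estimate the image $\tau^*(x)$ of the state by an injective immersion. Recovering $x$ then calls for a left inverse of $\tau^*$, which is seldom known in closed form.

Consider for instance the oscillator
$$\dot x_1=x_2,\qquad \dot x_2=-x_1x_3,\qquad \dot x_3=0,\qquad y=x_1 .$$
The high gain design uses
$$\tau^*(x)=(x_1,\ x_2,\ -x_1x_3,\ -x_2x_3),\tag{1.1}$$
which is an injective immersion where $(x_1,x_2)\ne0$.

Following [1], Bernard, Andrieu and Praly [2] avoid the left inversion in two steps. They first augment $\tau^*$ into a diffeomorphism defined on a tube $\mathcal O_a$ around the set of interest. They then modify it so that its image is $\mathbb R^m$. Their image extension theorem applies when $\mathcal O_a$ is diffeomorphic to $\mathbb R^m$, under an additional geometric or regularity condition. The base of the tube must therefore be contractible. This already fails for (1.1), which they treat by changing $\tau^*$ by hand. Another way around the difficulty is to reset the observer [3]. Here we keep the observer dynamics and determine when the diffeomorphism exists.

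This is an unknotting question, and part of the answer is classical.

- Klee's trick [11] gives an extension after adding $n$ zeros to $\tau^*$. A variant gives the bound $m\ge3n+1$ in [14].
- Any two embeddings in $\mathbb R^m$ of a compact connected $n$-manifold with nonempty boundary are isotopic when $m\ge2n$. See [5] and the survey [6].
- Smaller $m$ are treated for highly connected manifolds in [8], and for highly connected punctured manifolds in [16] and [6, §4]. For punctured manifolds, the case $m=2n-1$ is studied through linking forms in [18, 6].
- Venema [19] obtains neighborhoods with low dimensional spines for compacta of small shape dimension.

Our theorem applies to every compact subset of $\mathbb R^n$. Its hypothesis involves only integer cohomology, with no condition on the fundamental group or on a spine. To our knowledge, this criterion, its exact range, and the counts of Section 4 are new. The bound $m\ge2n$ and Lemmas 2.1 to 2.6 are adaptations of classical arguments, which we include in the form we need.

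The constructive proofs are in the main text, and the longer topological ones are in the appendices.

### 1.2. Problem statement

Consider $\dot x=f(x)$, $y=h(x)$, with $x$ in $\mathbb R^n$, and a bounded set of interest $\mathcal A$. Fix $m\ge n$ and $r\in\{1,2,\dots,\infty\}$. As in [2], we start from an observer which is known to converge.

***Assumption $\mathbb A$.*** *There are an open set $\mathcal O\supset\mathrm{cl}(\mathcal A)$, a $C^r$ injective immersion $\tau^*:\mathcal O\to\mathbb R^m$, and locally Lipschitz functions $\varphi,\tau$, with $\tau(\tau^*(x))=x$ on $\mathcal A$, such that the following holds. Along any system solution which remains in $\mathcal A$ for $t\geq 0$, all solutions of $\dot{\hat\xi}=\varphi(\hat\xi,\tau(\hat\xi),y)$ are defined for $t\ge0$ and satisfy $|\hat\xi-\tau^*(x)|\to0$.*

We identify $\mathbb R^n$ with $\mathbb R^n\times\{0\}\subset\mathbb R^m$ and denote the inclusion by $\iota$. "Near $K$" means on a neighborhood of $K$, and "smooth" means $C^\infty$. The set of $m\times n$ matrices of rank $n$ is denoted $V_{m,n}$.

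**Definition 1.1.** Let $K\subset\mathcal O$ be compact. We say $\tau^*$ is *extendable on $K$* if there is a $C^r$ diffeomorphism $\tau_e^*$ of $\mathbb R^m$ onto itself, linear outside a compact set, with
$$\tau_e^*(x,0)=\tau^*(x)\qquad\text{for $x$ near }K .$$
For $N\ge m$, we say it is *extendable in dimension $N$* if this holds for $(\tau^*,0):\mathcal O\to\mathbb R^N$.

The first part of the next statement is the argument of [2]. The second shows that our definition is no more demanding than the requirement made there.

**Proposition 1.2.**

a) *Under Assumption $\mathbb A$, let $\tau^*$ be extendable on $\mathrm{cl}(\mathcal A)$ in dimension $N$. Consider*
$$\begin{pmatrix}\dot{\hat x}\\ \dot{\hat w}\end{pmatrix}=\big(D\tau_e^*(\hat x,\hat w)\big)^{-1}\begin{pmatrix}\varphi(\hat\xi,\tau(\hat\xi),y)\\-\hat\zeta\end{pmatrix},\qquad(\hat\xi,\hat\zeta)=\tau_e^*(\hat x,\hat w).\tag{1.2}$$
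*Along any system solution remaining in $\mathcal A$, and for any initial condition in $\mathbb R^N$, its solution is defined for $t\ge0$. For a constant $C$ depending only on $\tau_e^*$,*
$$|\hat x-x|+|\hat w|\le C\big(|\hat\xi-\tau^*(x)|+|\hat\zeta|\big)\to0 .$$

b) *Suppose some open set $\mathcal O_a\supset\mathrm{cl}(\mathcal A)\times\{0\}$ has a $C^r$ diffeomorphism onto $\mathbb R^m$ which equals $\tau^*$ on $\mathcal A$. Then there is one with $\mathcal O_a=\mathbb R^m$ which is linear outside a compact set.*

*Proof.* See Appendix A. ∎

**Remark 1.** The function $\tau$ is absent from (1.2) for a Luenberger observer. When $\varphi$ can be paired with the $x$-component of $(\tau_e^*)^{-1}$, the term $\tau(\hat\xi)$ is replaced by $\hat x$. For this pairing we refer to [2, §4], noting only that our inverse is globally Lipschitz.

***Our problem.*** *Decide when $\tau^*$ is extendable on $K$, and how many zeros must be added when it is not.*

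**Example 1.** For the oscillator, take $\varrho>1$ and
$$\mathcal A=\{x:\ 1/\varrho<x_1^2+x_2^2<\varrho,\ \ 0<x_3<\varrho\}.$$
Its closure is a solid torus. We shall see that (1.1) is extendable on it in dimension $5$ and not in dimension $4$. △

### 1.3. A necessary and sufficient condition

**Definition 1.3.** A compact set $K\subset\mathbb R^n$ has *type $d$* if its Čech cohomology satisfies $\check H^j(K;\mathbb Z)=0$ for all $j>d$.

We say *Condition $\mathbb J$* holds if the restriction of $D\tau^*$ to $K$ extends to a continuous function $\mathbb R^n\to V_{m,n}$. Equivalently, by homotopy extension, $D\tau^*$ is homotopic to a constant in $V_{m,n}$ near $K$.

Every compact set has type $n-1$. For $n\ge2$, it has type $n-2$ exactly when its complement is connected. A solid torus has type $1$. So does the exterior of a nontrivial knot, although it is not homotopy equivalent to a graph.

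Condition $\mathbb J$ is always necessary, since $x\mapsto\frac{\partial\tau_e^*}{\partial x}(x,0)$ provides the extension. Our main result says exactly when it is sufficient and when it is automatic.

**Theorem 1.4.** *Let $1\le d\le n-1$ and $m\ge n$. Let $\tau^*:\mathcal O\to\mathbb R^m$ be a $C^r$ injective immersion and let $K\subset\mathcal O$ be a compact set of type $d$.*

a) *If $m\ge\max\{n+2,\,2d+2\}$, then $\tau^*$ is extendable on $K$ if and only if Condition $\mathbb J$ holds.*

b) *If $m\ge n+d+1$, then $\tau^*$ is extendable on $K$.*

c) *Both ranges are exact. For each $(n,m,d)$ outside the range of* a), *there are smooth data which satisfy $\mathbb J$ and are not extendable, even with $r=1$. For each $(n,m,d)$ outside the range of* b), *there are smooth data which are not extendable, even with $r=1$.*

By Proposition 1.2 b), the counterexamples in c) also apply to the problem of [2], with $\mathcal A$ a small neighborhood of $K$ and any $\mathcal O_a$.

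Section 2 gives the positive results, Section 3 proves c), and Section 4 deals with adding zeros.

## 2. About the existence of the extension

### 2.1. Moving an immersion

Extendability and Condition $\mathbb J$ do not change when $\tau^*$ is composed on the left with a diffeomorphism of $\mathbb R^m$ which is linear outside a compact set. The following lemma therefore lets us take $r=\infty$ when proving positive results.

**Lemma 2.1.** *For each compact $X\subset\mathcal O$, there is a $C^r$ diffeomorphism $\Psi$ of $\mathbb R^m$, equal to the identity outside a compact set, such that $\Psi\circ\tau^*$ is smooth near $X$.*

*Proof.* See Appendix A. ∎

Call a smooth family $(\tau_t)_{t\in[0,1]}$ of maps defined near $X$ *admissible on $X$* if each $\tau_t$ is injective on $X$ and has rank $n$ at each point of $X$. By an *isotopy of an open set* we mean a smooth, compactly supported one which starts at the identity.

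**Lemma 2.2.**

i) *If $(\tau_t)$ is admissible on a compact set $X$, there is a smooth diffeomorphism $\Phi$ of $\mathbb R^m$, equal to the identity outside a compact set, with $\Phi\circ\tau_0=\tau_1$ near $X$.*

ii) *If $(\sigma_t)$ is an isotopy of $\mathcal O$ and $\tau^*$ is extendable on $\sigma_1(X)$, then it is extendable on $X$.*

iii) *The map $\tau^*$ is extendable on any single point. If $\mathcal O$ is diffeomorphic to $\mathbb R^n$, it is extendable on every compact subset.*

*Proof.* Point i) is isotopy extension [9, Chapter 8]. The map $(x,t)\mapsto(\tau_t(x),t)$ is an embedding near $X\times[0,1]$. Extend the velocity $\partial_t\tau_t$ to a compactly supported time-varying vector field on $\mathbb R^m$, and let $\Phi$ be its flow at time $1$.

For ii), the families $\tau^*\circ\sigma_t$ and $\tau_e^*\circ\iota\circ\sigma_t$ are admissible on $X$, and they coincide near $X$ at $t=1$. Apply i) to both.

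For iii), at a single point, join $\tau^*$ by a segment to its affine approximation, and then to the linear part of the latter. A linear injection extends to an invertible matrix. Finally, an isotopy of $\mathbb R^n$ can move any compact set into any neighborhood of a point, so ii) applies. ∎

Point iii) is the disc theorem of Palais [12]. It holds for every $r$, by Lemma 2.1 applied to a closed ball. In particular, being linear outside a compact set is no restriction, and extendability in dimension $N$ implies extendability in any larger dimension.

A compact polyhedron $R$ *collapses* onto $P$, written $R\searrow P$, if in some triangulation $P$ is obtained by repeatedly deleting a simplex together with a free face. This notion is invariant under piecewise linear (PL) homeomorphisms [15, Chapter 3]. Any compact polyhedron in $\mathbb R^n$ collapses onto one of dimension at most $n-1$, because a nonempty finite union of $n$-simplices has a free face.

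**Lemma 2.3.** *Let $R\searrow P$, with $R$ contained in an open set $W$, and let $V$ be a neighborhood of $P$. There is an isotopy $(\sigma_t)$ of $W$, equal to the identity near $P$, with $\sigma_1(R)\subset V$. Consequently, an injective immersion defined near $R$ and extendable on $P$ is extendable on $R$.*

*Proof.* By composition, it is enough to treat one deletion. Let $s$ be the deleted simplex, $b$ the barycenter of its free face, and $a$ the opposite vertex. For $x$ in $s$, let $\mu(x)$ be the least of its barycentric coordinates with respect to the vertices of the free face. Then $P\cap s=\{\mu=0\}$, so $\{\mu\le\varepsilon\}\subset V$ for some $\varepsilon>0$.

Pick a smooth $\beta\ge0$, compactly supported in $W\setminus P$ and equal to $1$ on $\{\mu\ge\varepsilon\}$. The flow of $\beta(x)(a-b)$ fixes a neighborhood of $P$ and leaves $s$ forward invariant. Along it, $\mu$ is nonincreasing, and it decreases at a constant rate while $\mu\ge\varepsilon$. So the flow brings $R$ into $V$ in finite time. The last claim follows from Lemma 2.2 ii). ∎

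### 2.2. The case $m\ge2n$

In this range the extension is obtained by integrating vector fields. The range contains the dimension $2n+1$ of generic high gain designs [7].

**Proposition 2.4.** *If $m\ge2n$, then $\tau^*$ is extendable on every compact subset $K$ of $\mathcal O$.*

*Proof.* Take a compact polyhedral neighborhood $R\subset\mathcal O$ of $K$, and $R\searrow P$ with $\dim P\le n-1$. For an $m\times n$ matrix $L$, let
$$\tau_t(x)=(1-t)\,\iota(x)+t\,\tau^*(x)+t(1-t)Lx .$$
This family fails to be admissible on $P$ only if, for some $t\in(0,1)$, one of the following holds:

- $\tau_t(x)=\tau_t(x')$ with $x\ne x'$ in $P$;
- $D\tau_t(x)u=0$ with $x\in P$ and $|u|=1$.

Each equation imposes $m$ independent affine conditions on $L$. The parameters $(t,x,x')$ and $(t,x,u)$ range over finitely many manifolds of dimension at most $2n-1<m$. So the family is admissible for almost every $L$. Lemma 2.2 i) gives extendability on $P$, and Lemma 2.3 gives it on $R$. ∎

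### 2.3. Using Condition $\mathbb J$

Condition $\mathbb J$ first provides a Jacobian complementation, as in [1, 2].

**Lemma 2.5.** *Under Condition $\mathbb J$, there are a neighborhood $\mathcal O'$ of $K$, an open ball $B\subset\mathbb R^{m-n}$ centered at $0$, and an injective immersion*
$$g(x,w)=\tau^*(x)+\gamma(x)w$$
*on $W=\mathcal O'\times B$ whose Jacobian $Dg:W\to GL_m$ is homotopic to a constant.*

*Proof.* Keeping the first $n$ columns defines a fibration $GL_m\to V_{m,n}$. Lift the homotopy from a constant to $D\tau^*$, starting from a constant. We get $\gamma$ such that $(D\tau^*\ \ \gamma)$ is homotopic to a constant in $GL_m$ near $K$. By approximation, $\gamma$ may be taken smooth.

The map $g$ is injective on $K\times\{0\}$ and has an invertible Jacobian there. So it is an injective immersion on some $\mathcal O'\times B$, and this set deformation retracts onto $\mathcal O'\times\{0\}$. ∎

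If $g$ is extendable on $K\times\{0\}$, then $\tau^*$ is extendable on $K$.

**Lemma 2.6.** *Let $W\subset\mathbb R^m$ be open, and let $g:W\to\mathbb R^m$ be a smooth injective immersion with $Dg$ homotopic to a constant in $GL_m$. If $R\subset W$ and $R\searrow P$ with $2\dim P+2\le m$, then $g$ is extendable on $R$.*

*Proof.* By Phillips' theorem [13], two local diffeomorphisms $W\to\mathbb R^m$ whose Jacobians are homotopic in $GL_m$ are joined by a path of local diffeomorphisms. Let $(g_t)$ join a linear map to $g$. We may take it smooth in $t$ near $P$.

For a small matrix $L$, the maps $g_t(z)+t(1-t)Lz$ have rank $m$ on $P$. For almost every $L$ they are injective on $P$, by the count in Proposition 2.4, since $2\dim P+1<m$. Lemmas 2.2 and 2.3 conclude. ∎

A set of type $d$ need not have neighborhoods which collapse to dimension $d$. To prove Theorem 1.4 a), we enlarge the domain of $g$ by a two dimensional cone so that it becomes simply connected. Duality then turns the cohomological assumption into a connectivity property, from which engulfing produces a polyhedron suitable for Lemma 2.6. This is done in Appendix B.

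Since $d\ge1$ and $d\le n-1$, the inequality $m\ge n+d+1$ implies $m\ge\max\{n+2,2d+2\}$. So Theorem 1.4 b) follows from a) and the next lemma.

**Lemma 2.7.** *If $K$ has type $d\ge1$ and $m\ge n+d+1$, Condition $\mathbb J$ holds.*

*Proof.* The space $V_{m,n}$ is $(m-n-1)$-connected, hence $d$-connected. So $D\tau^*$ is null-homotopic on the $d$-skeleton of any polyhedral neighborhood of $K$ in $\mathcal O$.

Suppose it is null-homotopic on the $(j-1)$-skeleton of such a neighborhood $R$, with $j>d$. The obstruction for the $j$-skeleton lies in $H^j(R;\pi_j(V_{m,n}))$. By universal coefficients, $\check H^j(K;\pi_j(V_{m,n}))=0$. The obstruction therefore vanishes on a smaller polyhedral neighborhood. We conclude on reaching $j=n$. ∎

The setting of [2] is covered by the following combination of these lemmas with known results.

**Corollary 2.8.**

a) *Let $\tau_a^*$ be a $C^r$ diffeomorphism from an open set $\mathcal O_a\subset\mathbb R^m$ into $\mathbb R^m$, and let $K\subset\mathcal O_a$ be compact. A $C^r$ diffeomorphism from $\mathcal O_a$ onto $\mathbb R^m$, equal to $\tau_a^*$ on $K$, exists if and only if $\mathcal O_a$ is $C^r$-diffeomorphic to $\mathbb R^m$.*

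b) *If $\mathcal O$ is contractible and $m>n$, then $\tau^*$ is extendable on every compact subset.*

*Proof.* See Appendix A. ∎

### 2.4. The case $m=2n-1$

Just below the range of Proposition 2.4, there is still a criterion valid for every compact set.

**Theorem 2.9.** *Let $n\ge3$ and $m=2n-1$. Then $\tau^*$ is extendable on $K$ if and only if $K$ has a neighborhood in which any two disjoint integer $(n-1)$-cycles have images with linking number zero.*

*Proof.* See Appendix C. ∎

## 3. About the optimality of the bounds

We use three families of examples. The first is the familiar linking obstruction.

**Proposition 3.1.** *If $1\le d\le n-1$ and $n\le m\le2d+1$, there are smooth data, with $K$ of type $d$, which satisfy $\mathbb J$ and are not extendable.*

*Proof.* Let $q=m-1-d$, so that $0\le q\le d$. Let $K$ be the union of the unit sphere $S^d$ of $\mathbb R^{d+1}\subset\mathbb R^n$ and a distant round unit $q$-sphere in $\mathbb R^n$. Their linking number in $\mathbb R^m$ is zero.

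Near $S^d$, take $\tau^*=\iota$. Near the other sphere, take the restriction of an orientation preserving isometry of $\mathbb R^m$ which sends it onto the unit sphere centered at $e_1$ in the span of $e_1,e_{d+2},\dots,e_m$. The two images are disjoint and have linking number $\pm1$. The Jacobian is locally constant with values in one component of $V_{m,n}$, so $\mathbb J$ holds. ∎

The second family generalizes the oscillator. Let $\lambda$ be the tautological line bundle over $\mathbb{RP}^j$, whose fiber over a line $\ell\subset\mathbb R^{j+1}$ is $\ell$ itself. (Projective spaces and mod 2 counts are used in [4] for a different dimension bound, on the width of neural networks.)

**Proposition 3.2.** *Let $m=n+c$ and $k=c+j\ge1$, with $c,j\ge0$. Assume one of the following:*

i) $m\ge2k+2$;

ii) *$n=k+2$, $n>2j$, and $2^j$ divides $n$.*

*Then there are a closed $k$-manifold $K\subset\mathbb R^n$ and a smooth injective immersion $\tau^*$ near $K$, with values in $\mathbb R^m$, such that $(\tau^*,0)$ violates $\mathbb J$ in every dimension $N\le n+k$.*

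*Proof.* **The normal bundle.** In both cases $n\ge2j+1$, so $\mathbb{RP}^j$ embeds in $\mathbb R^n$. We claim that its normal bundle $\nu$ has the form
$$\nu=\mathbb R\oplus c\lambda\oplus\lambda\oplus\eta .$$

In case i), the rank of $\nu$ is $n-j\ge(c+2)+j$. By general position, $\nu$ contains any bundle of rank $c+2$.

In case ii), the Hurwitz–Radon theorem [10] gives a bilinear map $\mathbb R^{j+1}\times\mathbb R^n\to\mathbb R^n$ which multiplies norms. So $n\lambda$ is trivial. Since $T\mathbb{RP}^j\oplus\mathbb R=(j+1)\lambda$ and $n=j+c+2$, the bundle $T\mathbb{RP}^j\oplus\mathbb R\oplus(c+1)\lambda$ is trivial. Hence $\nu$ and $\mathbb R\oplus(c+1)\lambda$ are stably isomorphic. Their common rank exceeds $j$, so they are isomorphic.

**The immersion.** Identify a tubular neighborhood of $\mathbb{RP}^j$ with the total space of $\nu$. Write its points as $(\ell,s,v,z,\zeta)$, with $s\in\mathbb R$, $v\in\ell^c$, $z\in\ell$ and $\zeta\in\eta_\ell$. Put $\langle z,v\rangle=(z^\top v_1,\dots,z^\top v_c)$. On the open set where $(s,v)\ne0$, define
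$$\tau^*(\ell,s,v,z,\zeta)=\big((\ell,s,v,sz,\zeta),\ \langle z,v\rangle\big)\in\mathbb R^n\times\mathbb R^c .\tag{3.1}$$
This is an injective immersion, because the linear map $z\mapsto(sz,\langle z,v\rangle)$ is injective. Let
$$K=\{s^2+|v|^2=1,\ z=0,\ \zeta=0\},$$
a closed manifold of dimension $k$.

**An invariant.** It is enough to treat $N=n+k=m+j$. To a continuous $J:K\to V_{N,n}$, associate the map
$$K\times\mathbb{RP}^{n-1}\to(S^{N-1}\times S^{N-1})/\pm1,\qquad(p,[u])\mapsto\Big[\tfrac{J(p)u}{|J(p)u|},\ \iota u\Big],\quad |u|=1 .$$
Its domain is a closed manifold of dimension $N-1$, which is the codimension of the antidiagonal $\{[-a,a]\}$. So the mod 2 intersection number with the antidiagonal depends only on the homotopy class of $J$. It is zero for $J=\iota$. Since $V_{N,n}$ is connected, it is zero for every null-homotopic $J$.

**Its value.** At $p\in K$, decompose a tangent vector as $u=u'+z$. Here $u'$ is tangent to the hypersurface $\{z=0\}$, and $z=(z_0,\dots,z_j)$ is in the fiber $\ell$. The Jacobian of $(\tau^*,0)$ is joined by a segment in $V_{N,n}$ to
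$$J(p)u=\big(u'+sz,\ \langle z,v\rangle,\ (z_1,\dots,z_j)\big)\in\mathbb R^n\times\mathbb R^c\times\mathbb R^j .$$
The vector $J(p)u$ is a negative multiple of $\iota u$ exactly when
$$u'=0,\qquad v=0,\qquad s=-1,\qquad \ell=[1:0:\dots:0].$$
This is a single point of $K\times\mathbb{RP}^{n-1}$. The intersection is transverse, since $u'$, $\langle z,v\rangle$ and $(z_1,\dots,z_j)$ form local coordinates there. The invariant is therefore $1$. ∎

The third family shows that the restriction $m\ge n+2$ is needed.

**Proposition 3.3.** *If $m\ge4$ and $m\in\{n,n+1\}$, there are smooth data, with $K$ of type $1$, which satisfy $\mathbb J$ and are not extendable.*

*Proof.* See Appendix D. ∎

All three obstructions exclude $C^1$ extensions.

*Proof of Theorem 1.4* c). If $m\le2d+1$, Proposition 3.1 proves both claims. Assume $m\ge2d+2$. Outside the range of a), we have $m\le n+1$, and Proposition 3.3 applies. Outside the range of b), we have $c=m-n\le d$, and Proposition 3.2 i) applies with $k=d$. ∎

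**Example 2** (continuation of Example 1). Up to the signs of its last two components, (1.1) is (3.1) with $j=0$, $c=1$ and $(s,v,z)=(x_1,x_2,x_3)$. So $\mathbb J$ fails in dimension $4$ on the unit circle of the plane $x_3=0$. By homotopy, it also fails on the parallel circle in $x_3=1/2$, which lies in $\mathcal A$.

It was observed in [2] that the tube chosen there cannot be mapped onto $\mathbb R^4$. We now see that no other choice of $\mathcal O_a$, and no modification of $\tau^*$ outside $\mathcal A$, can succeed in dimension $4$. △

## 4. Modifying $\tau^*$ by adding zeros

Adding $n$ zeros to $\tau^*$ is proposed in [2] as a universal way to complement its Jacobian. We can now say how many are needed for the whole problem.

Let $N(n,m)$ be the least $N\ge m$ such that every injective immersion from an open subset of $\mathbb R^n$ to $\mathbb R^m$ is extendable in dimension $N$ on every compact subset. Define $N(n,m,d)$ in the same way, using only compact sets of type $d$.

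**Theorem 4.1.**

a) *For $1\le d\le n-1$, we have $N(n,m,d)\le\max\{m,n+d+1\}$, with equality whenever $m\ge\min\{2d+2,\,n+d\}$.*

b) *Let $n\ge3$. Then $N(n,m)=m$ for $m\ge2n$, and $N(n,2n-1)=2n$. For $n\le m\le2n-2$,*
$$n+\lfloor m/2\rfloor\ \le\ N(n,m)\ \le\ 2n-1 .$$

c) *Let $e\ge2$. If $n\ge2e$ and $2^{e-2}$ divides $n$, then $N(n,2n-e)=2n-1$.*

Thus, when $m$ falls short of $2n$ by $e\ge2$, the worst case over $n\ge3$ requires exactly $e-1$ zeros.

*Proof.* a) The upper bound is Theorem 1.4 b), and equality is trivial for $m\ge n+d+1$. For $m=n+d$ it follows from Theorem 1.4 c). For $2d+2\le m\le n+d$ it follows from Proposition 3.2 i) with $k=d$.

b) The values for $m\ge2n-1$ follow from a) with $d=n-1$. If $m\le2n-2$, the image of $(\tau^*,0)$ lies in a hyperplane of $\mathbb R^{2n-1}$. Disjoint cycles in a hyperplane have linking number zero, as one sees by coning off one of them from a point outside the hyperplane. So Theorem 2.9 gives the upper bound.

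The lower bound is a) with $d=\lfloor m/2\rfloor-1$ when $m\ge4$. For $m=n=3$ it follows from Proposition 3.1.

c) Apply Proposition 3.2 ii) with $j=e-2$ and $c=n-e$. It gives data which are not extendable in dimension $n+k=2n-2$. ∎

**Example 3** (continuation of Example 2). The solid torus has type $1$, so dimension $5$ is enough. We can give a formula, using a bump function as in [2, §5].

Let $\wp(x_1,x_2)\ge0$ be smooth, positive at the origin, and zero for $x_1^2+x_2^2\ge1/(2\varrho)$. Set
$$v=(-x_1,-x_2,\wp),\qquad a=v+|v|e_3,\qquad H=I-2\frac{aa^\top}{|a|^2}.$$
Neither $v$ nor $a$ vanishes, and the reflection $H$ sends $e_3$ to $-v/|v|$. So $(v,He_1,He_2)$ is an orthogonal basis of $\mathbb R^3$. Hence
$$\tau_e^*(x,w)=\big(x_1,\ x_2,\ \ x_3v+w_1He_1+w_2He_2\big)$$
is a diffeomorphism of $\mathbb R^5$, and it equals $(\tau^*,0)$ for $w=0$ and $x$ near $\mathrm{cl}(\mathcal A)$. With $\xi'=(\xi_3,\xi_4,\xi_5)$, its inverse is
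$$x_1=\xi_1,\qquad x_2=\xi_2,\qquad x_3=\frac{v^\top\xi'}{|v|^2},\qquad w_i=(He_i)^\top\xi' .$$
This map is not linear at infinity, but it meets the requirements of [2]. The closed form solution given there has dimension $6$, and the one of dimension $5$ is not explicit. By Example 2, dimension $5$ is minimal for this immersion. △

## 5. Conclusion

For a bounded set of interest, contractibility is not needed to express an observer in the preferred coordinates. For each cohomological type, we have found exactly the dimensions in which the required diffeomorphism always exists, and exactly those in which the Jacobian alone decides its existence.

Two limitations remain. We have not determined $N(n,m)$ for all $m\le2n-3$: outside Theorem 4.1 c), the number of added zeros is known only to within a factor of about two. Also, the proofs below the range $m\ge2n$ rely on existence theorems and give no general formula.

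## Appendix A. Proofs of Lemma 2.1, Proposition 1.2 and Corollary 2.8

*Proof of Lemma 2.1.* Let $U\subset\mathcal O$ be a compact neighborhood of $X$. The rank theorem and a partition of unity give a $C^r$ map $\pi:\mathbb R^m\to\mathbb R^n$ with $\pi(\tau^*(x))=x$ on $U$.

Take smooth compactly supported functions $\chi$ and $\beta$, with $\chi=1$ on $\tau^*(U)$, with $\beta=1$ near $X$, and with $\beta$ supported in the interior of $U$. For a smooth $\tilde\tau$, let
$$\Psi(\xi)=\xi+\chi(\xi)\,\big[\beta\,(\tilde\tau-\tau^*)\big](\pi(\xi)).$$
If $\tilde\tau$ is close enough to $\tau^*$ in $C^1$ norm on $U$, then $\sup|D\Psi-I|<1$. So $\Psi$ is a $C^r$ diffeomorphism, and $\Psi\circ\tau^*=\tilde\tau$ near $X$. ∎

*Proof of Proposition 1.2.* a) The map $\tau_e^*$ conjugates (1.2) to the given observer together with $\dot{\hat\zeta}=-\hat\zeta$. Its inverse has a bounded Jacobian, so it is globally Lipschitz. This inverse sends $(\tau^*(x),0)$ to $(x,0)$, which gives the estimate.

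b) The inverse of the given diffeomorphism is an injective immersion defined on all of $\mathbb R^m$. By Lemma 2.2 iii), it is extendable on the compact set $\tau^*(\mathrm{cl}(\mathcal A))$. Take the inverse of this extension. ∎

*Proof of Corollary 2.8.* a) Necessity is clear. Conversely, let $\phi:\mathcal O_a\to\mathbb R^m$ be a diffeomorphism. Extend $\tau_a^*\circ\phi^{-1}$ from $\phi(K)$ by Lemma 2.2 iii), and compose the result with $\phi$.

b) Condition $\mathbb J$ holds on every compact subset. If $n\le2$, then $\mathcal O$ is diffeomorphic to $\mathbb R^n$ and Lemma 2.2 iii) applies.

If $(n,m)=(3,4)$, we use McMillan's theorem [20] that a contractible open subset of $\mathbb R^3$ is an increasing union of cubes with handles. These collapse onto graphs, so Lemmas 2.5 and 2.6 apply.

If $m\ge5$, then $\mathcal O\times\mathbb R^{m-n}$ is PL homeomorphic to $\mathbb R^m$ [17, Corollary 5.3]. So it contains a PL ball containing $K\times\{0\}$. Apply Lemma 2.5 to the projection of this ball on $\mathcal O$. After shrinking the $w$-coordinates, the ball lies in $W$. It collapses to a point, so Lemma 2.6 applies. ∎

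## Appendix B. Proof of Theorem 1.4 a)

We use two engulfing theorems. In both, $M$ is a PL $m$-manifold without boundary.

**(E1)** (Stallings [17]) *Let $V\subset M$ be open, with $(M,V)$ $p$-connected and $p\le m-3$. Let $Q$ be a closed subpolyhedron of dimension at most $p$, with $Q\setminus V$ compact. Then some PL homeomorphism $\psi$ of $M$ satisfies $Q\subset\psi(V)$.*

**(E2)** (Zeeman; see [21]) *Let $M$ be $k$-connected. A compact subpolyhedron of dimension $p$, with $p\le m-3$ and $2p\le m+k-2$, lies in a PL ball if its inclusion is null-homotopic.*

Assume Condition $\mathbb J$. By Proposition 2.4, we may suppose $n+2\le m\le2n-1$. Then either $(n,m,d)=(3,5,1)$ or $m\ge6$. In the second case we replace $d$ by $\max\{d,2\}$, which preserves $m\ge2d+2$.

Let $g$ and $W=\mathcal O'\times B$ be given by Lemma 2.5. Choose a compact polyhedral neighborhood $R\subset\mathcal O'$ of $K$, and $R\searrow P$ with $\dim P\le n-1\le m-3$. Let $P^1$ be the $1$-skeleton of $P$.

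By Lemma 2.6, $g$ is extendable on $P^1$. Composing $g$ and $\tau^*$ with the inverse of this extension, we may assume that $g$ is the identity near $P^1$. The Jacobian $Dg$ is still null-homotopic.

**Step 1: a simply connected domain.** The points
$$y+t\,(g(x)-y),\qquad x\in P,\quad y\in P^1,\quad t\in\mathbb R,$$
form a null set, because $(n-1)+1+1<m$. Pick a point $a$ outside this set and outside $\mathbb R^n$. Let $Y$ be the cone over $P^1$ with vertex $a$. Our choice of $a$ gives
$$Y\cap P=Y\cap g(P)=P^1 .$$

Define $G$ to be $g$ near $P$ and the identity near $Y$. These definitions agree on small enough neighborhoods, since $g$ is the identity near $P\cap Y$. The map $G$ is a local diffeomorphism, and it is injective on $Z=P\cup Y$. It is therefore injective on the interior $M$ of a small regular neighborhood of $Z$.

The polyhedron $Z$ has the homotopy type of $P/P^1$, which is connected and has no $1$-cells. So $Z$ and $M$ are simply connected.

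We claim that $DG$ is null-homotopic on $M$. Its restriction to $Z$ lifts to the universal cover of $GL_m^+$, which is $2$-connected. The lift is null-homotopic on $P$, because $Dg$ is. Since $Z$ is obtained from $P$ by adding cells of dimension at most $2$, the null-homotopy extends to $Z$. This proves the claim.

By Lemma 2.3, an isotopy of $\mathcal O'$ moves $K$ onto a set $K'\subset M\cap\mathbb R^n$ near which $G=g$. This set has type $d$. By Lemma 2.2 ii), it is enough to show that $G$ is extendable on $K'$.

**Step 2: $M\setminus K'$ is simply connected.** It is connected, since $K'$ lies in a subspace of codimension at least $2$. Let $\ell$ be a loop in it. Choose a compact polyhedral neighborhood $R'$ of $K'$ in $\mathbb R^n$, contained in $M\setminus\ell$. Let $R'\searrow P'$ with $\dim P'\le m-3$.

By general position, $\ell$ bounds a singular disc $\Delta$ in $M\setminus P'$. Lemma 2.3 gives an isotopy of $M\setminus\ell$ with $\sigma_1(R')\cap\Delta=\emptyset$. Then $\sigma_1^{-1}(\Delta)$ is a disc in $M\setminus K'$ bounded by $\ell$.

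**Step 3: the case $m\ge6$.** Let $p=m-d-1$, so that $p\le m-3$. Alexander–Čech duality gives
$$H_i(M,M\setminus K';\mathbb Z)\cong\check H^{m-i}(K';\mathbb Z)=0\qquad\text{for }i\le p .$$
By Step 2 and the relative Hurewicz theorem, the pair $(M,M\setminus K')$ is $p$-connected.

Triangulate $M$ and let $T$ be its $d$-skeleton. Let $Q$ be the union of the simplices of the barycentric subdivision which miss $T$. It is closed and has dimension $p$. By (E1), some PL homeomorphism $\psi$ of $M$ satisfies $\psi(K')\cap Q=\emptyset$.

Each simplex of the subdivision is the join of a face in $T$ and a face in $Q$. So the compact set $\psi(K')$ lies in a derived neighborhood of $T\cap F$ in some finite subcomplex $F$. This neighborhood collapses onto $T\cap F$ [15, Chapter 3]. Its preimage by $\psi$ contains $K'$ and collapses to dimension at most $d$. Since $2d+2\le m$, Lemma 2.6 shows that $G$ is extendable on $K'$.

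**Step 4: the case $(n,m,d)=(3,5,1)$.** Here $\mathbb R^3\setminus K'$ is connected. So $K'$ has a compact polyhedral neighborhood $R'$ in $M\cap\mathbb R^3$ whose complement in $\mathbb R^3$ is connected. To obtain one, start from any such neighborhood, join its complementary components by arcs which avoid $K'$, and delete thin neighborhoods of these arcs. By duality, $H^2(R';\mathbb Z)=0$.

Let $R'\searrow P'$ with $\dim P'\le2$. Since $M$ is simply connected and $H^2(P';\pi_2(M))=0$, the inclusion $P'\to M$ is null-homotopic. By (E2) with $k=1$, the polyhedron $P'$ lies in a PL ball of $M$. This ball collapses to a point, so $G$ is extendable on it, and hence on $P'$. By Lemma 2.3, it is extendable on $R'$. ∎

## Appendix C. Proof of Theorem 2.9

The condition is necessary, because disjoint cycles in a hyperplane do not link and diffeomorphisms preserve linking numbers up to sign.

For sufficiency, we use Haefliger's theorem [22]: *for $k\ge2$, two smooth embeddings of a finite disjoint union of $k$-spheres in $\mathbb R^{2k+1}$ are isotopic if they have the same pairwise linking numbers.*

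Let $R$ be a compact PL $n$-manifold which is a neighborhood of $K$ and in which the linking numbers vanish. Let $B_1,\dots,B_s$ be the bounded components of $\mathbb R^n\setminus R$. Their closures are disjoint. Pick $p_i\in B_i$ and let $\Omega=\mathbb R^n\setminus\{p_1,\dots,p_s\}$.

**Step 1: enlarging the domain to $\Omega$.** Let $\hat R$ be a large cube with the interiors of small simplices around the $p_i$ removed. Each component of $\hat R\setminus R$ meets $\partial\hat R$. So we can collapse first the $n$-simplices outside $R$, and then those of $R$. This gives $\hat R\searrow Z$ and $R\searrow P\subset Z$, with $\dim Z\le n-1$.

Let $\bar\tau:\mathbb R^n\to\mathbb R^m$ be smooth and equal to $\tau^*$ near $R$. Since $2n-2<m$, the count in Proposition 2.4 shows that, for almost every matrix $L$, the map $\hat\tau=\bar\tau+L$ is an injective immersion on a neighborhood $V$ of $Z$. We take $L$ so small that $\bar\tau+tL$ is admissible on $R$.

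Lemma 2.3 gives a diffeomorphism $\sigma$ of $\mathbb R^n$, equal to the identity near $Z$, with $\sigma(\hat R)\subset V$. Radial pushes give a smooth embedding $\rho:\Omega\to\hat R$ equal to the identity near $R$. Then
$$\theta=\hat\tau\circ\sigma\circ\rho$$
is an injective immersion of $\Omega$, equal to $\hat\tau$ near $P$.

By Lemma 2.3, an isotopy of a small neighborhood of $R$ moves $R$ into the set where $\theta=\hat\tau$. So $\theta$ and $\hat\tau$ are joined by families admissible on $R$. By Lemma 2.2 i), $\theta=\Phi\circ\tau^*$ near $R$, for a diffeomorphism $\Phi$ equal to the identity outside a compact set.

It remains to show that $\theta$ is extendable on each compact subset of $\Omega$. For $s=0$, this is Lemma 2.2 iii). Otherwise, after an isotopy of $\mathbb R^n$, we may assume that the $p_i$ lie on a line.

**Step 2: straightening $\theta$ near small spheres.** Let $S_i\subset B_i$ be a small round sphere centered at $p_i$, and $S_i^+$ a slightly larger concentric one. Let $\Sigma_i$ be the boundary cycle of $\mathrm{cl}(B_i)$, and $\Sigma_i^+$ a parallel copy in the interior of $R$.

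The cycles $S_i$ and $\Sigma_i$ are homologous in $\mathrm{cl}(B_i)\setminus\{p_i\}$. The cycles $S_i^+$ and $\Sigma_i^+$ are homologous in $\Omega\setminus S_i$. Hence
$$\mathrm{lk}(\theta S_i,\theta S_j)=\mathrm{lk}(\theta\Sigma_i,\theta\Sigma_j)=0\quad(i\ne j),\qquad
\mathrm{lk}(\theta S_i,\theta S_i^+)=\mathrm{lk}(\theta\Sigma_i,\theta\Sigma_i^+)=0 .$$
By Haefliger's theorem and isotopy extension, we may assume that $\theta=\iota$ on each $S_i$.

Trivialize the normal bundle of $S_i$ in $\mathbb R^m$ by the radial vector and $e_{n+1},\dots,e_m$. The normal part of the radial derivative of $\theta$ is then a map $S_i\to\mathbb R^n\setminus\{0\}$. Its degree is $\pm\mathrm{lk}(\theta S_i,\theta S_i^+)=0$, so it is homotopic to a constant.

We thus get a smooth family $v_t$ of vector fields along $S_i$, nowhere tangent to $S_i$, joining the radial derivative of $\theta$ to the unit radial field $v_1$. The maps
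$$y+u\,v_1(y)\ \mapsto\ y+u\,v_t(y),\qquad y\in S_i,\quad |u|\text{ small},$$
form a family admissible on $\bigcup S_i$ which ends at $\iota$. Its first member agrees with $\theta$ to first order along $\bigcup S_i$, so the segment between them is also admissible. By Lemma 2.2 i), we may assume that $\theta=\iota$ near each $S_i$.

**Step 3: filling the spheres.** Let $D_i$ be the closed ball bounded by $S_i$. Let $T$ be the union of the segments of our line which join consecutive balls. Define $\theta'$ to be $\iota$ on the $D_i$ and $\theta$ elsewhere.

Since $n+1<m$, a small perturbation of $\theta'$ supported in the interiors of the $D_i$ makes it injective on $X=T\cup\bigcup D_i$. It is then an injective immersion on a neighborhood of $X$ diffeomorphic to $\mathbb R^n$. By Lemma 2.2 iii), it is extendable on $X$.

Therefore $\theta$ is extendable on $T\cup\bigcup S_i$. An isotopy of $\Omega$ can move any compact subset of $\Omega$ into any neighborhood of this set. Lemma 2.2 ii) concludes. ∎

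## Appendix D. Proof of Proposition 3.3

First let $m=n+1$, so that $n\ge3$. We change the fundamental group of the complement by surgery on a loop, a standard device of knot theory.

**The set $K$.** Let $\kappa\subset S^n$ be the trefoil knot if $n=3$, and its iterated spin if $n>3$. It is a smooth $(n-2)$-sphere with group
$$\Gamma=\langle a,b\mid a^2=b^3\rangle .$$
The abelianization $\Gamma\to\mathbb Z$ sends $a$ to $3$ and $b$ to $2$. So it sends $g_0=a^2(ab^{-1})^{-5}$ to $1$. Moreover, $\Gamma/\langle\!\langle g_0\rangle\!\rangle$ is nontrivial, since it maps onto
$$A_5=\langle a,b\mid a^2=b^3=(ab^{-1})^5=1\rangle .$$

Let $C=\kappa\times D^2$ be a tubular neighborhood, framed so that the angle in $D^2$ extends to a smooth map $\vartheta:S^n\setminus\kappa\to S^1$ inducing the abelianization. Let $K=S^n\setminus\mathrm{int}\,C$. We view it in $\mathbb R^n$ by deleting a point of $\kappa$.

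The set $K$ has the cohomology of a circle, and $\mathbb R^n\setminus K$ is connected. By van Kampen's theorem, $\mathbb R^{n+1}\setminus K$ is simply connected. So it suffices to find $\tau^*$, satisfying $\mathbb J$, such that $\mathbb R^{n+1}\setminus\tau^*(K)$ is not simply connected.

**The immersion.** Let $E$ be the complement in $S^1\times S^n$ of the graph $\{(\vartheta(x),x):x\in K\}$. The part of $E$ above $K$ is $K\times(0,2\pi)$. The part above $C$ is homotopy equivalent to $S^1\times C$. Their intersection is $\partial K\times(0,2\pi)$, and its inclusion in the second part is a homotopy equivalence. So $\pi_1(E)=\Gamma$, and the projection to $S^1$ induces the abelianization.

Represent $g_0$ by a smooth embedded loop $\omega$ in $E$. It has degree $1$ over $S^1$. As $n+1\ge4$, it is isotopic in $S^1\times S^n$ to $S^1\times\{\mathrm{pt}\}$. Therefore
$$(S^1\times S^n)\setminus\omega\ \cong\ S^1\times\mathbb R^n\ \cong\ S^{n+1}\setminus S^{n-1},$$
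where $S^{n-1}$ is unknotted. Through these identifications, and after deleting a point of $S^{n-1}$, the map $x\mapsto(\vartheta(x),x)$ defines a smooth injective immersion $\tau^*$ near $K$, with values in $\mathbb R^{n+1}$.

Removing $\omega$, which has codimension $n\ge3$, does not change $\pi_1(E)$. Adding $S^{n-1}$ kills its meridian, which is a loop parallel to $\omega$. Hence
$$\pi_1\big(\mathbb R^{n+1}\setminus\tau^*(K)\big)=\Gamma/\langle\!\langle g_0\rangle\!\rangle\ne1 .$$

**Condition $\mathbb J$.** We have $V_{n+1,n}\simeq SO(n+1)$. The homomorphism $\pi_1(K)\to\pi_1(SO(n+1))=\mathbb Z/2$ induced by $D\tau^*$ is determined by its value on a meridian of $\kappa$.

If this value is nonzero, compose $\tau^*$ with the diffeomorphism $(t,z)\mapsto(t,R_tz)$ of $S^1\times\mathbb R^n$, where $R_t$ is the rotation of angle $t$ in a fixed plane. The meridian has degree $\pm1$ over $S^1$, so the value becomes zero. The above computation of the fundamental group is unaffected.

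The Jacobian now lifts to the simply connected cover of $V_{n+1,n}$. Since $K$ has type $1$, the obstructions to a null-homotopy of this lift vanish. So $\mathbb J$ holds.

**The case $m=n\ge4$.** Apply Lemma 2.5 to the example just built in dimensions $(n-1,n)$. The resulting map $g$ satisfies $\mathbb J$ on $K\times\{0\}$, which has type $1$. An extension of $g$ would be an extension of $\tau^*$, so none exists. ∎
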